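\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbf R}
\newcommand{\zz}{\mathbf Z}
\newcommand{\nn}{\mathbf N}
\newcommand{\cc}{\mathbf C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title{On return to equilibrium \\ in non-integrable quantum chains}
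\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider infinite, translation-invariant quantum chains with nearest-neighbour interactions. We show that every spin chain, integrable or not, is the undoped sector of an explicit spin chain that returns to equilibrium at all positive temperatures, however light the doping. Its local correlations are $O(|t|^{-1/2})$, and its Liouvillian is absolutely continuous apart from a simple eigenvalue at zero. We deduce a Halmos--Rokhlin theorem for chains with infinite-dimensional sites, a confining on-site Hamiltonian and a bounded interaction: a Baire-generic such chain is weakly mixing, but not mixing, at every positive temperature.
\end{abstract}

\section{Introduction}

This note concerns a problem that goes back to Robinson~\cite{Ro73}. An infinite quantum lattice system is prepared in a thermal state~$\omega$ and disturbed locally. Does its own evolution~$\tau_t$ bring it back to~$\omega$? For spin systems, this \emph{return to equilibrium} is equivalent to the mixing property
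\[
    \lim_{t\to\infty}\omega(B^*\tau_t(A))=\omega(B^*)\,\omega(A)
\]
for all local observables $A$ and $B$. Its time-averaged versions, ergodicity and weak mixing, are forms of the ergodic hypothesis for infinite systems.

These properties are expected to be the rule, but the proofs in the literature rely on exact solvability. Return to equilibrium is known for the XY chain~\cite{Ar84,HR86}, and for certain free fields that are perturbed locally or coupled to a small system~\cite{BM83,JP96,BFS00}. Narnhofer and Thirring~\cite{NT89} obtained mixing properties in the continuum from Galilean invariance. For general lattice interactions, Ampelogiannis and Doyon~\cite{AD23} proved ergodicity along almost every space-time ray, but their theorem does not apply to the time axis in particular. We know of no published proof of mixing, or even of ergodicity in time, for a non-solvable spin system with a translation-invariant, finite-range interaction. Nor do we know of an analogue for infinite quantum chains of the genericity theorems of Oxtoby--Ulam, Halmos and Rokhlin~\cite{OU41,Ha44,Rk48}.

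We obtain a result of each kind. The first, Theorem~\ref{thm:doped}, starts from an \emph{arbitrary} spin chain and dopes it: a site may hold two spins instead of one, and the excess may hop. The doped chain is again a translation-invariant, nearest-neighbour spin chain, and it returns to equilibrium at every positive temperature, at an explicit rate. Nothing is assumed about the long-time dynamics of the original chain. The second, Theorem~\ref{thm:generic}, uses the fact that light doping is a small perturbation when the sites have infinitely many levels. It says that a generic chain of this type is weakly mixing at all positive temperatures simultaneously.

The mechanism is that a passing dopant shifts the row of spins by one step. The spins found at the origin at time~$t$ are therefore displaced by a random amount of order $\sqrt{t}$, and decay of correlations in space becomes decay in time. The separation of spin and charge behind this is familiar from the infinitely repulsive Hubbard model and from Wigner crystals~\cite{OS90,IPA98,Ma04}. The resulting tracer picture goes back to Jepsen~\cite{Je65}; see also~\cite{FWK22}. Our contribution is a strictly nearest-neighbour realization that accommodates any spin Hamiltonian, estimates valid for all local observables, and the use of this family in a category argument.

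The scope of the results should be kept in mind. The doped chains cannot be solved without solving the original chain (Remark~\ref{rem:contains}), but they do retain the conserved quantities of the free dopants. The generic chains are subject to no such structural constraint, but their sites are infinite dimensional and the topology on interactions is the strong one. We prove nothing about a prescribed undoped chain, or about genericity at fixed finite site dimension.

\paragraph*{Organization of the article} Section~\ref{sec:prelim} introduces chains, their dynamics and their equilibrium states, and establishes a continuity property. Doped chains are treated in Section~\ref{sec:doped} and generic chains in Section~\ref{sec:generic}. The estimates on free fermions are collected in Appendix~\ref{app:free}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Observables and interactions}

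\begin{definition}[Chains]
A \emph{chain} is a triple $(\hh,h,k)$, where $\hh$ is a separable Hilbert space and the following conditions hold.
\begin{description}
    \item[C] The on-site Hamiltonian $h$ is a self-adjoint operator on $\hh$ that is \emph{confining}: $\tr\e^{-\beta h}<\infty$ for all $\beta>0$.
    \item[B] The interaction $k$ is a \emph{bounded} self-adjoint operator on $\hh\otimes\hh$.
\end{description}
It is a \emph{spin chain} if $\dim\hh<\infty$.
\end{definition}

Any translation-invariant, finite-range spin system on $\zz$ takes this form after grouping sites. The letters $I,J,\Lambda$ denote finite intervals of $\zz$, and $I^R$ is the $R$-neighbourhood of~$I$. We set
\[
    H_\Lambda:=\sum_{x\in\Lambda}h_x+\sum_{\{x,x+1\}\subseteq\Lambda}k_{x,x+1},
    \qquad H_n:=H_{[1,n]}.
\]
The \emph{local observables} are the elements of the algebras $\fA_\Lambda$ of bounded operators on $\hh^{\otimes\Lambda}$, and $\fA$ is their norm closure. A \emph{state} $\omega$ is a consistent family of density matrices $\omega_\Lambda$, viewed as a functional on~$\fA$. We write $\omega_n:=\omega_{[1,n]}$. Convergence of states means convergence in trace norm on each interval.

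\subsection{The dynamics}

Let $\tau^\Lambda_t(A):=\e^{\ii tH_\Lambda}A\e^{-\ii tH_\Lambda}$. We use the Lieb--Robinson bound in the following form, which allows unbounded on-site terms; see~\cite[\S3]{NSY19}. Given $\#I$, $T$ and $\kappa$, there is a sequence $\varepsilon_R\to0$, independent of $\hh$ and $h$, such that
\begin{equation}
\label{eq:LR}
    \|\tau_t^\Lambda(A)-\tau_t^{I^R}(A)\|\le\varepsilon_R\|A\|
\end{equation}
whenever $A\in\fA_I$, $\Lambda\supseteq I^R$, $|t|\le T$ and $\|k\|\le\kappa$. The limits $\tau_t:=\lim_{\Lambda\uparrow\zz}\tau_t^\Lambda$ form a group of automorphisms of~$\fA$, and $t\mapsto\omega(B^*\tau_t(A))$ is continuous for every state~$\omega$.

\begin{remark}
\label{rem:cocycle}
In a spin chain, let $W\in\fA_I$ be self-adjoint. The unitary $\Gamma_t^\Lambda:=\e^{\ii tH_\Lambda}\e^{-\ii t(H_\Lambda-W)}$ solves $\partial_t\Gamma^\Lambda_t=\ii\tau_t^\Lambda(W)\Gamma^\Lambda_t$. Hence~\eqref{eq:LR} gives $\|\Gamma_t^\Lambda-\Gamma_t^{I^R}\|\le T\varepsilon_R\|W\|$.
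\end{remark}

Let $\omega$ be a $\tau$-invariant state, with GNS vector $\Omega$; we omit the representation from the notation. Its \emph{Liouvillian} $\mathcal L$ is defined by $\e^{\ii t\mathcal L}A\Omega=\tau_t(A)\Omega$. We call $\omega$ \emph{mixing} if
\[
    C_{BA}(t):=\omega(B^*\tau_t(A))-\omega(B^*)\,\omega(A)
\]
tends to $0$ as $t\to\infty$ for all $A,B\in\fA$. We call it \emph{weakly mixing} if $T^{-1}\int_0^T|C_{BA}(t)|\dd t\to0$ for all $A,B\in\fA$. By Wiener's theorem, weak mixing means that the multiples of $\Omega$ are the only eigenvectors of~$\mathcal L$.

\subsection{Equilibrium states}

For $\beta>0$, let $Z_n:=\tr\e^{-\beta H_n}$ and $\gamma_n:=\e^{-\beta H_n}/Z_n$. We have $|\ln Z_{n+m}-\ln Z_n-\ln Z_m|\le\beta\|k\|$, so there is a number $p$, the pressure, such that
\begin{equation}
\label{eq:pressure}
    |\ln Z_n-np|\le\beta\|k\|\qquad\text{for all }n.
\end{equation}

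We write $S(\rho|\sigma)$ for the relative entropy and refer to~\cite{OP93} for its properties. It is convex, jointly lower semicontinuous and monotone under restriction, and it is superadditive when $\sigma$ is a product. A bounded perturbation $W$ of $\ln\sigma$, followed by normalization, changes it by at most $2\|W\|$. In particular, replacing $\gamma_{n+m}$ with $\gamma_n\otimes\gamma_m$ in the second argument changes it by at most
\[
    c_0:=2\beta\|k\|.
\]
Finally, for every projection $Q$,
\begin{equation}
\label{eq:ent-ineq}
    \rho(Q)\ln\frac1{\sigma(Q)}\le S(\rho|\sigma)+\ln2.
\end{equation}
Taking $Q$ of finite codimension shows that a sequence $(\rho_j)$ is relatively compact in trace norm if $S(\rho_j|\sigma_j)$ is bounded for some convergent sequence $(\sigma_j)$.

\begin{definition}[Equilibrium states]
A translation-invariant state $\omega$ is a \emph{$\beta$-equilibrium state} if $S(\omega_n|\gamma_n)=o(n)$.
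\end{definition}

This is the Gibbs variational principle: the specific entropy minus $\beta$ times the specific energy equals~$p$.

\begin{lemma}
\label{lem:bounded}
If $\omega$ is a $\beta$-equilibrium state, then $S(\omega_n|\gamma_n)\le c_0$ for all $n$.
\end{lemma}

\begin{proof}
The numbers $s_n:=S(\omega_n|\gamma_n)$ satisfy $s_{n+m}\ge s_n+s_m-c_0$. Hence $s_n-c_0\le(s_{jn}-c_0)/j$, and the right-hand side vanishes as $j\to\infty$.
\end{proof}

The next proof uses periodized states and severed dynamics, as in Lanford and Robinson~\cite{LR68}; see~\cite{PR26} for this technique with unbounded classical spins.

\begin{lemma}
\label{lem:existence}
For every $\beta>0$, there is a $\tau$-invariant $\beta$-equilibrium state.
\end{lemma}

\begin{proof}
Cut $\zz$ into blocks of length $a$, put the state $\gamma_a$ on each block, and average over the $a$ translates. Call the result $\omega^{(a)}$. An interval of length $n\le a$ either lies in one block or meets the ends of two blocks. In both cases, monotonicity bounds the relative entropy of the marginal with respect to $\gamma_n$ by the cost of at most three cuts. By convexity, $S(\omega^{(a)}_n|\gamma_n)\le3c_0$. A subsequence of $(\omega^{(a)})$ therefore converges to a $\beta$-equilibrium state~$\omega$.

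Let $A\in\fA_I$. For all but at most $\#I^R$ of the translates, $I^R$ lies in one block, and the state of that block is invariant under the dynamics of that block. By~\eqref{eq:LR},
\[
    |\omega^{(a)}(\tau_t(A))-\omega^{(a)}(A)|\le2\|A\|\left(\varepsilon_R+\#I^R/a\right).
\]
Let $a\to\infty$ and then $R\to\infty$.
\end{proof}

For spin chains we use the following results of Araki~\cite{Ar69,Ar75}; see also~\cite[\S6.2]{BR}.

\begin{theorem}[Araki]
\label{thm:araki}
For every $\beta>0$, a spin chain has exactly one $\beta$-equilibrium state. It is the unique $\beta$-KMS state, and it is the limit of the Gibbs states of $H_\Lambda$ as $\Lambda\uparrow\zz$. The covariance of a local observable with the translate by $m$ of another one decays exponentially in $|m|$. In particular, this state is extremal among translation-invariant states.
\end{theorem}

\begin{lemma}[Continuity]
\label{lem:continuity}
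Let $(\hh,h_j,k_j)$, $j\in\nn$, and $(\hh_\infty,h,k)$ be chains with interactions of norm at most $\kappa$, where $\hh_\infty$ is a closed subspace of $\hh$. Extend operators on $\hh_\infty^{\otimes n}$ by zero, and let $\beta_j\to\beta>0$. Suppose that, for every~$n$:
\begin{enumerate}[i.]
    \item the Gibbs states $\gamma_{n,j}$ at inverse temperature $\beta_j$ converge to $\gamma_n$ in trace norm;
    \item $\e^{\ii tH_{n,j}}\xi\to\e^{\ii tH_n}\xi$ for all $t\in\rr$ and $\xi\in\hh_\infty^{\otimes n}$.
\end{enumerate}
If $\omega_j$ is a $\beta_j$-equilibrium state of the $j$-th chain, then a subsequence of $(\omega_j)$ converges to a $\beta$-equilibrium state $\omega$ of $(\hh_\infty,h,k)$. Along this subsequence,
\[
    \omega_j(A^*\tau_{j,t}(A))\to\omega(A^*\tau_t(A))
\]
for every $t$ and every local observable $A$ of the limiting chain.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounded}, $S(\omega_{j,n}|\gamma_{n,j})\le2\beta_j\kappa$. Compactness and lower semicontinuity give a translation-invariant limit point with $S(\omega_n|\gamma_n)\le2\beta\kappa$. In particular, $\omega_n$ is supported in $\hh_\infty^{\otimes n}$. Since~\eqref{eq:LR} is uniform in $j$, it suffices to prove the last claim for the dynamics of a fixed interval~$\Lambda$. By~ii., the operator $\e^{\ii tH_{\Lambda,j}}A\e^{-\ii tH_{\Lambda,j}}\omega_{j,\Lambda}$ converges in trace norm to $\tau_t^\Lambda(A)\omega_\Lambda$, which gives the claim.
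\end{proof}

\section{Mixing in doped chains}
\label{sec:doped}

Throughout this section, $(V,h,k)$ is an arbitrary spin chain, called the \emph{base chain}, and $\beta>0$ is fixed. The symbols $H_n$, $Z_n$, $\gamma_n$ and $p$ refer to the base chain, and $\gamma$ is its equilibrium state.

\begin{definition}[Doping]
\label{def:doping}
Let $\lambda\in\rr\setminus\{0\}$ and $\mu\in\rr$. The \emph{doped chain} $(\hat V,\hat h,\hat k)$ is given by
\[
    \hat V:=V\oplus V^{\otimes2},\qquad \hat h:=h\oplus(H_2+\mu),\qquad \hat k:=k'+\lambda\,\mathsf t .
\]
Here $k'$ acts as $k$ on the last factor $V$ of the left site and the first factor $V$ of the right site. The hopping term $\mathsf t$ exchanges the summands $V\otimes V^{\otimes2}$ and $V^{\otimes2}\otimes V$ of $\hat V\otimes\hat V$ by
\[
    \xi_1\otimes(\xi_2\otimes\xi_3)\longleftrightarrow(\xi_1\otimes\xi_2)\otimes\xi_3,
\]
and vanishes on the other two summands. A site in the summand $V^{\otimes2}$ is said to carry a \emph{dopant}.
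\end{definition}

Objects attached to the doped chain carry a hat.

\begin{example}
For $V=\cc^2$, the doped chain has six states per site. One may take as base chain the XYZ chain in a magnetic field, whose non-integrability was established by Shiraishi~\cite{Sh19}.
\end{example}

\begin{remark}
\label{rem:contains}
The sector without dopants is invariant and is exactly the base chain. By Lemma~\ref{lem:continuity} with $\hh_\infty=V$, the thermal correlation functions of the base chain at any fixed time are the limits of those of the doped chain as $\mu\to\infty$.
\end{remark}

\begin{theorem}[Return to equilibrium in doped chains]
\label{thm:doped}
For every base chain and all $\lambda\ne0$, $\mu\in\rr$ and $\beta>0$, the equilibrium state $\hat\omega$ of the doped chain has the following properties.
\begin{enumerate}[i.]
    \item For all local observables $A$ and $B$, there is a constant $C$ such that
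    \[
        |\hat\omega(B^*\hat\tau_t(A))-\hat\omega(B^*)\,\hat\omega(A)|\le C(1+|t|)^{-1/2}\qquad\text{for all }t\in\rr.
    \]
    \item The Liouvillian is purely absolutely continuous on $\Omega^\perp$.
    \item If $\omega'$ is a state that is normal with respect to $\hat\omega$, then $\omega'(\hat\tau_t(A))\to\hat\omega(A)$ as $|t|\to\infty$ for every $A\in\hat\fA$.
\end{enumerate}
\end{theorem}

We first separate the dopants from the spins. Let $\cF_\Lambda:=(\cc^2)^{\otimes\Lambda}$ record the positions of the dopants. Let $\mathsf N:=\sum_x\sigma_x^+\sigma_x^-$ be their number, $\cF_{\Lambda,N}$ its eigenspace for the eigenvalue $N$, and $1_N$ the corresponding projection. Reading the factors $V$ from left to right identifies
\begin{equation}
\label{eq:split}
    \hat V^{\otimes\Lambda}=\bigoplus_N\cF_{\Lambda,N}\otimes V^{\otimes(\#\Lambda+N)},
    \qquad
    \hat H_\Lambda=\bigoplus_N\left(D_\Lambda\otimes1+1\otimes H_{\#\Lambda+N}\right),
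\end{equation}
where
\[
    D_\Lambda:=\lambda\sum_{\{x,x+1\}\subseteq\Lambda}(\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+)+\mu\mathsf N .
\]
Let $\nu_\Lambda$ be the density matrix proportional to $\e^{-\beta D_\Lambda+p\mathsf N}$, and let $\nu$ be its limit as $\Lambda\uparrow\zz$.

The identification~\eqref{eq:split} is not local, and we need its effect on observables. An \emph{elementary observable of charge $d$} on an interval $I$ of length $\ell$ is an operator $A=u\otimes a$ where, for some $r$:
\begin{itemize}
    \item $u$ maps $\cF_{I,r}$ to $\cF_{I,r+d}$ and vanishes on the other sectors of $\cF_I$;
    \item $a$ maps $V^{\otimes(\ell+r)}$ to $V^{\otimes(\ell+r+d)}$.
\end{itemize}
These operators span $\hat\fA_I$. Take $I=[1,\ell]$ and $\Lambda=[1-L,L]$. Let $\mathsf N_-$ be the number of dopants at the sites $x\le0$, and let $\Pi_j$ be the projection onto $\{\mathsf N_-=j\}$. Then
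\begin{equation}
\label{eq:elementary}
    A=\sum_{j=0}^L u\,\Pi_j\otimes a_{L+j},
\end{equation}
where $a_i$ leaves the first $i$ factors $V$ alone, applies $a$ to the next $\ell+r$ factors (its \emph{window}), and leaves the rest alone. In every nonzero term, at least $L-\ell$ factors lie on each side of the window.

\begin{lemma}
\label{lem:state}
The density matrices $\tilde\omega_\Lambda:=\bigoplus_N1_N\nu_\Lambda\otimes\gamma_{\#\Lambda+N}$ converge to $\hat\omega$ as $\Lambda\uparrow\zz$. For an elementary observable, $\hat\omega(u\otimes a)$ equals $\nu(u)\gamma(a)$ if $d=0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
By~\eqref{eq:elementary}, which holds in the same form for any $I\subseteq\Lambda$, and by Theorem~\ref{thm:araki}, $\tilde\omega_\Lambda(u\otimes a)$ converges to the stated value. This value does not depend on the position of $I$, so the limit $\tilde\omega$ is translation invariant. By~\eqref{eq:pressure} and~\eqref{eq:split}, $\tilde\omega_\Lambda$ is at most $\e^{2\beta\|k\|}$ times the Gibbs state of $\hat H_\Lambda$. Hence $\tilde\omega\le\e^{2\beta\|k\|}\hat\omega$, and extremality of $\hat\omega$ gives $\tilde\omega=\hat\omega$.
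\end{proof}

Let $A=u\otimes a$ and $B=v\otimes b$ be elementary observables on $[1,\ell]$ with the same charge~$d$. The dopants enter their correlation through the function
\begin{equation}
\label{eq:phi}
    \varphi_{vu}(\theta,t):=\lim_{L\to\infty}\nu_\Lambda\left(v^*\,\e^{-\ii\theta\mathsf N_-}\,\e^{\ii tD_\Lambda}\,\e^{\ii\theta\mathsf N_-}\,u\,\e^{-\ii tD_\Lambda}\right),
    \qquad\theta\in\mathbf T:=\rr/2\pi\zz.
\end{equation}
Conjugation by $\e^{\ii\theta\mathsf N_-}$ changes $D_\Lambda$ only on the bond $\{0,1\}$. By Remark~\ref{rem:cocycle}, the limit therefore exists and is continuous in $(\theta,t)$. The function $t\mapsto\varphi_{uu}(\theta,t)$ is positive definite, as a limit of stationary autocorrelations.

\begin{proposition}[Representation of correlations]
\label{prop:rep}
There are finite complex measures $\varsigma_{ba}$ on $\mathbf T\times\rr$ such that
\begin{equation}
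\label{eq:rep}
    \hat\omega(B^*\hat\tau_t(A))=\int\varphi_{vu}(\theta,t)\,\e^{\ii tE}\,\varsigma_{ba}(\mathrm d\theta,\mathrm dE).
\end{equation}
They satisfy $\varsigma_{aa}\ge0$ and $|\varsigma_{ba}|\le\frac12(\varsigma_{aa}+\varsigma_{bb})$. If $d=0$, then
\begin{equation}
\label{eq:neutral}
    \int\e^{\ii(m\theta+tE)}\dd\varsigma_{ba}=\gamma(b_0^*\,\tau_t(a_m)),
\end{equation}
where $\tau$ is the dynamics of the base chain and $a_m$ is the translate of $a$ by $m$.
\end{proposition}

\begin{proof}
\begin{description}[leftmargin=0pt]
\item[Step 1: The spins.] Set
\[
    g^{n}_{ba}(i,j,t):=\gamma_n\left(b_i^*\,\e^{\ii tH_{n+d}}\,a_j\,\e^{-\ii tH_n}\right).
\]
We claim that $g^n_{ba}(i,i+m,t)$ has a limit $g_{ba}(m,t)$ when $i\to\infty$ and $n-i\to\infty$.

Let $H_n^\circ$ and $H_{n+d}^\circ$ be obtained by deleting all terms that meet, respectively, the window of $a_j$ and its image. Then $H^\circ_{n+d}\,a_j=a_jH_n^\circ$, so that
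\[
    \e^{\ii tH_{n+d}}a_j\e^{-\ii tH_n}
    =\left(\e^{\ii tH_{n+d}}\e^{-\ii tH^\circ_{n+d}}\right)a_j\left(\e^{\ii tH_n}\e^{-\ii tH_n^\circ}\right)^*.
\]
By Remark~\ref{rem:cocycle}, both unitaries can be localized within distance $R$ of the window, with an error that vanishes as $R\to\infty$, uniformly in $n$, $j$ and bounded $t$. After this replacement and multiplication by $b_i^*$, we obtain the translate by $i$ of a local observable of the base chain that does not depend on $i$ or $n$. The claim follows from Theorem~\ref{thm:araki}, and the limit is continuous in~$t$.

The number $g^n_{ba}(i,j,t-s)$ is the Hilbert--Schmidt inner product of
\[
    \e^{\ii sH_{n+d}}b_i\e^{-\ii sH_n}\gamma_n^{1/2}
    \qquad\text{and}\qquad
    \e^{\ii tH_{n+d}}a_j\e^{-\ii tH_n}\gamma_n^{1/2}.
\]
Hence the $2\times2$ matrix formed by $g_{aa},g_{ab},g_{ba},g_{bb}$ is a positive-definite function on $\zz\times\rr$. By Bochner's theorem, $g_{ba}(m,t)=\int\e^{\ii(m\theta+tE)}\dd\varsigma_{ba}$ for a positive matrix-valued measure~$\varsigma$. This gives the inequalities and~\eqref{eq:neutral}.

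\item[Step 2: The dopants.] By~\eqref{eq:split} and~\eqref{eq:elementary},
\begin{equation}
\label{eq:finite}
    \tilde\omega_\Lambda(B^*\hat\tau_t^\Lambda(A))=\sum_{N,i,j}w(N,i,j)\,g_{ba}^{2L+N}(L+i,L+j,t),
\end{equation}
where
\[
    w(N,i,j):=\nu_\Lambda\left(1_N\,v^*\,\Pi_i\,\e^{\ii tD_\Lambda}\,\Pi_j\,u\,\e^{-\ii tD_\Lambda}\right)
\]
and only terms with $w\neq0$ are kept. The bond $\{0,1\}$ is the only term of $D_\Lambda$ that changes $\mathsf N_-$, and it changes it by $\pm1$. The Dyson expansion in this bond yields
\[
    \|\Pi_i\e^{\ii tD_\Lambda}\Pi_{i+m}\|\le\delta_m:=\sum_{s\ge|m|}\frac{|\lambda t|^s}{s!}.
\]
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, the Cauchy--Schwarz inequality then gives
\begin{equation}
\label{eq:tails}
    \sum_{N,i}|w(N,i,i+m)|
    \le\delta_m\sum_{N,i}\|\Pi_iv1_N\nu_\Lambda^{1/2}\|_2\,\|\Pi_{i+m}u\e^{-\ii tD_\Lambda}1_N\nu_\Lambda^{1/2}\|_2
    \le\delta_m\|u\|\|v\|.
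\end{equation}

\item[Step 3: The limit.] Fix $t$. The bound~\eqref{eq:tails} is summable in $m$ and independent of $L$, and $|g^n_{ba}|\le\|a\|\|b\|$. By Step~1, we may replace the last factor in~\eqref{eq:finite} with $g_{ba}(j-i,t)$, up to an error that vanishes as $L\to\infty$. The sum becomes
\[
    \int\sum_{N,i,j}w(N,i,j)\,\e^{\ii(j-i)\theta}\,\e^{\ii tE}\dd\varsigma_{ba}.
\]
The inner sum is the expression under the limit in~\eqref{eq:phi}, and it is bounded by $\|u\|\|v\|$. The left-hand side of~\eqref{eq:finite} converges to that of~\eqref{eq:rep} by Lemma~\ref{lem:state} and~\eqref{eq:LR}. We conclude by dominated convergence. \qedhere
\end{description}
\end{proof}

In~\eqref{eq:rep}, the dynamics of the base chain appears only through the phase $\e^{\ii tE}$. Decay will come from $\varphi_{vu}$.

\begin{proof}[Proof of Theorem~\ref{thm:doped}]
Let $\theta_d:=\pi d$. Proposition~\ref{prop:free} provides $c,C>0$ such that, for $|\theta|\le\pi$ and $t\in\rr$,
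\begin{align}
    |\varphi_{vu}(\theta_d,t)-\nu(v^*)\nu(u)|&\le C(1+|t|)^{-1/2},\label{eq:free1}\\
    |\varphi_{vu}(\theta_d+\theta,t)|&\le C\left(|\varphi_{vu}(\theta_d,t)|+|\theta|\right)\e^{-c\theta^2|t|}.\label{eq:free2}
\end{align}
\begin{description}[leftmargin=0pt]
\item[Step 1: Decay.] By linearity and translation invariance, we may take $A$ and $B$ elementary on $[1,\ell]$. If their charges differ, both terms in~i.\ vanish, because the number of dopants is conserved. Assume that both have charge $d$.

If $d\ne0$, then $\nu(u)=0=\hat\omega(A)$. By~\eqref{eq:free1} and~\eqref{eq:free2}, $\sup_\theta|\varphi_{vu}(\theta,t)|=O(|t|^{-1/2})$, and the claim follows from~\eqref{eq:rep}.

If $d=0$, we may assume by linearity that each of $a$ and $b$ either is an identity operator or has mean zero under $\gamma$. We use~\eqref{eq:neutral} in each case.
\begin{itemize}
    \item If both are identities, then $\varsigma_{ba}$ is the unit mass at $(0,0)$, and the claim is~\eqref{eq:free1}.
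    \item If exactly one is an identity, then $\varsigma_{ba}=0$ and $\hat\omega(B^*)\hat\omega(A)=0$.
    \item If both have mean zero, then Theorem~\ref{thm:araki} shows that the $\theta$-marginals of $\varsigma_{aa}$ and $\varsigma_{bb}$ have summable Fourier coefficients. The $\theta$-marginal of $|\varsigma_{ba}|$ therefore has a bounded density. By~\eqref{eq:free2}, the correlation is at most a constant times $\int_{-\pi}^\pi\e^{-c\theta^2|t|}\dd\theta=O(|t|^{-1/2})$.
\end{itemize}

\item[Step 2: Spectrum.] Take $B=A$ of one of the types above, and write $\varphi_{uu}(\theta,t)=\int\e^{\ii ts}\eta_\theta(\mathrm ds)$ with $\eta_\theta\ge0$. By~\eqref{eq:rep}, the spectral measure of $A\Omega$ is
\[
    \int\eta_\theta(\,\cdot-E)\,\varsigma_{aa}(\mathrm d\theta,\mathrm dE).
\]
For $\theta\ne\theta_d$, the measure $\eta_\theta$ is absolutely continuous by~\eqref{eq:free2}. By Proposition~\ref{prop:free}, the singular part of $\eta_{\theta_d}$ is an atom of mass $|\nu(u)|^2$ at $0$. The singular part of the spectral measure is thus $|\nu(u)|^2\varsigma_{aa}(\{\theta_d\}\times\cdot\,)$.

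This vanishes if $d\ne0$, and also if $d=0$ and $\gamma(a)=0$. If $a$ is an identity, it is an atom of mass $|\hat\omega(A)|^2$ at~$0$. In all cases, $(A-\hat\omega(A))\Omega$ lies in the absolutely continuous subspace. These vectors span a dense subspace of~$\Omega^\perp$.

\item[Step 3: Normal states.] Since $\hat\omega$ is a KMS state, $\Omega$ is cyclic for the commutant of the GNS representation~\cite[\S5.3]{BR}. For $X$ in this commutant,
\[
    \langle X\Omega,\hat\tau_t(A)X\Omega\rangle=\langle X^*X\Omega,\e^{\ii t\mathcal L}A\Omega\rangle\to\|X\Omega\|^2\,\hat\omega(A)
\]
by Step~2. Every normal state is a norm limit of finite sums of such vector functionals. \qedhere
\end{description}
\end{proof}

\section{Weak mixing in generic chains}
\label{sec:generic}

Fix an infinite-dimensional separable Hilbert space $\hh$ and a number $\kappa>0$.

\begin{definition}[The space of chains]
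Let $\cX$ be the set of pairs $(h,k)$ such that $(\hh,h,k)$ is a chain and $\|k\|\le\kappa$. We say that $(h_j,k_j)\to(h,k)$ if $\e^{-\beta h_j}\to\e^{-\beta h}$ in trace norm for every $\beta>0$ and $k_j\to k$ strongly.
\end{definition}

\begin{lemma}
\label{lem:polish}
The space $\cX$ is Polish. If $(h_j,k_j)\to(h,k)$ in $\cX$ and $\beta_j\to\beta>0$, then the hypotheses of Lemma~\ref{lem:continuity} hold with $\hh_\infty=\hh$.
\end{lemma}

\begin{proof}
The self-adjoint operators of norm at most $\kappa$ form a Polish space in the strong topology. Encode $h$ by the trace-class operators $R_m:=\e^{-h/m}$, $m\in\nn$. The conditions $R_m\ge0$ and $R_m^m=R_1$ are closed. Injectivity of $R_1$ is a $G_\delta$ condition, since it means that $\inf_{n}\|(1+nR_1)^{-1}\xi\|=0$ for each $\xi$ in an orthonormal basis. Moreover, $\e^{-\beta h}=R_mR_1^{\beta-1/m}$ for $\beta>1/m$. The encoding therefore gives the stated topology, and $\e^{-\beta h}$ is jointly continuous in $(\beta,h)$.

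For the second claim, expand $\e^{-\beta_jH_{n,j}}$ and $\e^{\ii tH_{n,j}}$ in Dyson series in the interaction. The integrands converge almost everywhere, in trace norm for the first series and strongly for the second. By H\"older's inequality, the terms of order $s$ are dominated by $(\beta_jn\kappa)^s(\tr\e^{-\beta_jh_j})^n/s!$ and $(|t|n\kappa)^s/s!$ respectively. Dominated convergence gives~i.\ and~ii.
\end{proof}

Let $\mathcal A$ be a countable set of local observables, each compact on its space $\hh^{\otimes I}$, that is norm dense in the compact operators on $\hh^{\otimes I}$ for every~$I$. It separates states. In the GNS space of any state, the vectors $A\Omega$ with $A\in\mathcal A$ are dense.

\begin{theorem}[Generic weak mixing]
\label{thm:generic}
There is a dense $G_\delta$ subset of $\cX$ whose elements have the following property: for every $\beta>0$, there is exactly one $\beta$-equilibrium state, and it is $\tau$-invariant and weakly mixing.
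\end{theorem}

\begin{proof}
For a local observable $A$ and $m\in\nn$, define
\[
    G_{A,m}(h,k):=\sup\ \inf_{T\ge m}\left\{|\omega(A)-\omega'(A)|+\frac1T\int_0^T\left|\omega(A^*\tau_t(A))-|\omega(A)|^2\right|\dd t\right\},
\]
where the supremum runs over $\beta\in[1/m,m]$ and all pairs $\omega,\omega'$ of $\beta$-equilibrium states.
\begin{description}[leftmargin=0pt]
\item[Step 1: Reduction.] Suppose that $G_{A,m}(h,k)<1/m$ for all $A\in\mathcal A$ and $m\in\nn$, and let $\beta>0$. The $\beta$-equilibrium state is then unique, and hence $\tau$-invariant by Lemma~\ref{lem:existence}. For $A\in\mathcal A$, the time averages of $|C_{AA}|$ tend to $0$ along a sequence $T\to\infty$. By Wiener's theorem, the spectral measure of $(A-\omega(A))\Omega$ has no atoms. These vectors are dense in $\Omega^\perp$, so $\omega$ is weakly mixing.

By Baire's theorem, it remains to show that each set $\{G_{A,m}<1/m\}$ is open and dense.

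\item[Step 2: Semicontinuity.] Let $(h_j,k_j)\to(h,k)$, and choose $\beta_j,\omega_j,\omega_j'$ within $1/j$ of the supremum. By Lemmas~\ref{lem:continuity} and~\ref{lem:polish}, every subsequence has a further subsequence along which they converge to a triple admissible for $(h,k)$. Along it, the expression in braces converges for each fixed~$T$. Hence $\limsup_jG_{A,m}(h_j,k_j)\le G_{A,m}(h,k)$, and the set is open.

\item[Step 3: Construction.] Fix $(h,k)\in\cX$ and an orthonormal eigenbasis $(e_i)_{i\in\nn}$ of $h$. For $q\in\nn$, let $V_q$ be the span of $e_1,\dots,e_q$, let $P_q$ be the projection onto it, and set
\[
    k_q:=(1-1/q)\,P_q^{\otimes2}\,k\,P_q^{\otimes2}.
\]
Dope the spin chain $(V_q,h|_{V_q},k_q)$ with $\lambda=\kappa/q$. Choose $\mu$ so large that the trace of $\e^{-\beta\hat h_q}$ over $V_q^{\otimes2}$ is at most $1/q$ for all $\beta\ge1/q$.

Identify the summand $V_q^{\otimes2}$ with the span of $e_{q+1},\dots,e_{q+q^2}$, so that $\hat V_q\subset\hh$. Extend $\hat k_q$ by zero and, for $j\in\nn$, put
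\[
    h_{q,j}:=\hat h_q\oplus(h+j)|_{\hat V_q^\perp}.
\]
We have $\|\hat k_q\|\le\|k_q\|+\lambda\le\kappa$, and $\hat k_q$ coincides with $k_q$ on $V_q\otimes V_q$. Hence $(h_{q,j},\hat k_q)$ lies in $\cX$ and tends to $(h,k)$ as $q\to\infty$, uniformly in~$j$.

\item[Step 4: Density.] Let $A\in\mathcal A$ act on $\hh^{\otimes I}$, and set $A_q:=P_q^{\otimes I}AP_q^{\otimes I}$. Since $A$ is compact, $\|A-A_q\|\to0$. Thus $G_{A_q,m}\to G_{A,m}$ uniformly on $\cX$, and it suffices to prove that, for fixed $q$,
\begin{equation}
\label{eq:density}
    \lim_{j\to\infty}G_{A_q,m}(h_{q,j},\hat k_q)=0.
\end{equation}
The Hamiltonian of $(h_{q,j},\hat k_q)$ on $n$ sites leaves $\hat V_q^{\otimes n}$ invariant and agrees there with that of the doped chain. The orthogonal complement contributes $O(\e^{-j/m})$ to the partition function, uniformly for $\beta\in[1/m,m]$. Lemma~\ref{lem:continuity} therefore applies, with the doped chain as the limit.

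As in Step~2, the upper limit in~\eqref{eq:density} is at most the value of $G_{A_q,m}$ computed for the doped chain. That value is $0$ by Theorems~\ref{thm:araki} and~\ref{thm:doped}. \qedhere
\end{description}
\end{proof}

As for measure-preserving transformations, the time average cannot be dropped.

\begin{proposition}[Generic absence of mixing]
The dense $G_\delta$ set in Theorem~\ref{thm:generic} can be chosen so that the equilibrium state is not mixing for any $\beta>0$.
\end{proposition}

\begin{proof}
Let
\[
    G'_{A,m}(h,k):=\sup\ \inf_{t\ge m}|\omega(A^*\tau_t(A))-\omega(A^*A)|,
\]
with the supremum over $\beta\in[1/m,m]$ and all $\beta$-equilibrium states. As before, $\{G'_{A,m}<1/m\}$ is open. If a chain lies in all these sets, mixing would force $\omega(A^*A)=|\omega(A)|^2$ for all $A\in\mathcal A$. The GNS space would then be one dimensional, which is impossible. It remains to prove density.

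Consider the chain $(h,k_q)$ and the observable $A_q$ from the previous proof. It suffices to show that $G'_{A_q,m}(h,k_q)=0$. The projection $P_q$ at each site is conserved. Call a site \emph{closed} if $P_q=0$ there; a closed site does not interact with its neighbours.

Let $Q_R$ be the projection onto the event that there is a closed site within distance $R$ on each side of $I$. Decompose $Q_R$ according to the interval $J\supseteq I$ between the nearest such sites. On each of these finitely many pieces, $A_q$ evolves under a Hamiltonian on the finite-dimensional space $V_q^{\otimes J}$. By almost periodicity,
\[
    \inf_{t\ge m}\|(\tau_t(A_q)-A_q)Q_R\|=0.
\]

We are done if $\omega(Q_R)\to1$ uniformly over the states in the supremum. Let $Z_n'$ be the partition functions of $(V_q,h|_{V_q},k_q)$, with $Z'_0=1$, and let $z:=\tr(1-P_q)\e^{-\beta h}>0$. Keeping only the sectors with exactly one closed site gives
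\[
    Z_R\ge\sum_{x=1}^RZ'_{x-1}\,z\,Z'_{R-x}\ge R\,z\,\e^{-2\beta\kappa}Z'_R/Z'_1.
\]
So $\gamma_R(P_q^{\otimes R})=Z'_R/Z_R=O(1/R)$. By Lemma~\ref{lem:bounded} and~\eqref{eq:ent-ineq}, $1-\omega(Q_R)=O(1/\ln R)$, uniformly for $\beta\in[1/m,m]$.
\end{proof}

\appendix

\section{Facts on free fermions}
\label{app:free}

\subsection{Gaussian operators}

On the Fock space of $n$ modes, let $\psi(f)$, $f\in\cc^{2n}$, be the Majorana fields. They are linear in $f$, self-adjoint for real $f$, and satisfy $\{\psi(f),\psi(f')\}=2f\cdot f'$. The exponentials of traceless quadratic expressions in the fields generate the complex spin group. An element $g$ of this group acts by $g\psi(f)g^{-1}=\psi(O_gf)$. We use two standard facts.

The first is the character formula
\begin{equation}
\label{eq:char}
    (\tr g)^2=\det(1+O_g).
\end{equation}
Indeed, on a maximal torus both sides equal $\prod_j4\cos^2(\alpha_j/2)$, where $\e^{\pm\ii\alpha_j}$ are the eigenvalues of $O_g$. The second is Wick's rule in Gaudin's form~\cite{Ga60}. If $1+O_g$ is invertible, then $\tr(g\,\psi(f_1)\cdots\psi(f_{2s}))/\tr g$ is the Pfaffian of the contractions
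\begin{equation}
\label{eq:wick}
    2f_i\cdot(1+O_g)^{-1}f_j,\qquad i<j .
\end{equation}
It follows by moving a field around the trace.

\begin{lemma}
\label{lem:hadamard}
Let $g$ be the exponential of a self-adjoint, traceless quadratic expression, and suppose that the positive matrix $O_g$ has spectrum in $[\e^{-b},\e^{b}]$. For every unitary $U$ in the spin group,
\[
    \left|\frac{\tr(gU)}{\tr g}\right|\le\exp\left(-\frac\delta4\|O_U-1\|_2^2\right),
    \qquad\delta:=\frac1{2+2\cosh b}.
\]
\end{lemma}

\begin{proof}
Let $\varrho:=O_g(1+O_g)^{-1}$. By~\eqref{eq:char}, the fourth power of the left-hand side is $|\det(1-\varrho+\varrho\,O_U)|^2$. Since $O_U$ is unitary, the $i$-th row of this matrix, in an orthonormal eigenbasis of $\varrho$, has squared norm
\[
    1-2\varrho_i(1-\varrho_i)\left(1-\operatorname{Re}(O_U)_{ii}\right).
\]
Now use Hadamard's inequality, the bound $\varrho_i(1-\varrho_i)\ge\delta$, and $2\operatorname{Re}\tr(1-O_U)=\|O_U-1\|_2^2$.
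\end{proof}

\subsection{Charge transfer across a bond}

The function~\eqref{eq:phi} is a generating function of counting statistics, in the sense of~\cite{LL93}, with two local insertions.

\begin{proposition}
\label{prop:free}
Let $u$ and $v$ be operators on $\cF_{[1,\ell]}$ that change the number of dopants by $d$. Then~\eqref{eq:free1} and~\eqref{eq:free2} hold. Moreover, $\varphi_{vu}(\theta_d,\cdot\,)-\nu(v^*)\nu(u)$ is the Fourier transform of an absolutely continuous measure.
\end{proposition}

\begin{proof}
Apply the Jordan--Wigner transformation in $\Lambda=[1-L,L]$. The operator $D_\Lambda$ becomes the second quantization of the Jacobi matrix $\mathsf d$ with diagonal entries $\mu$ and off-diagonal entries $\lambda$. The operator $\mathsf N_-$ becomes that of the projection $\mathsf P$ onto the sites $x\le0$. The state $\nu_\Lambda$ is $g/\tr g$ with $g$ as in Lemma~\ref{lem:hadamard}, for $b=\beta(2|\lambda|+|\mu|)+|p|$.

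The factor $\e^{\ii\theta_d\mathsf N_-}$ cancels the Jordan--Wigner strings. Thus $X:=\e^{\ii\theta_d\mathsf N_-}u$ and $Y:=\e^{\ii\theta_d\mathsf N_-}v$ are polynomials in the $2\ell$ Majorana operators of $[1,\ell]$. They do not depend on $L$, and both have the parity of~$d$. Writing $X_t:=\e^{\ii tD_\Lambda}X\e^{-\ii tD_\Lambda}$, we have
\[
    \varphi_{vu}(\theta_d+\theta,t)=\lim_{L\to\infty}\nu_\Lambda(Y^*UX_t),
    \qquad
    U:=\e^{-\ii\theta\mathsf N_-}\e^{\ii tD_\Lambda}\e^{\ii\theta\mathsf N_-}\e^{-\ii tD_\Lambda},
\]
and $U$ belongs to the spin group. Constants below do not depend on $L$, $t$ or $\theta$.
\begin{description}[leftmargin=0pt]
\item[Step 1: The case $\theta=0$.] Here $U=1$. In Wick's expansion, the pairings that do not connect $Y^*$ with $X_t$ add up to $\nu_\Lambda(Y^*)\nu_\Lambda(X)$. This equals $\nu_\Lambda(v^*)\nu_\Lambda(u)$, both sides being zero when $d\neq0$.

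In the limit $L\to\infty$, a contraction between $Y^*$ and $X_t$ is a sum of integrals
\[
    \int_{\mathbf T}\e^{\pm\ii t(2\lambda\cos s+\mu)}F(s)\dd s
\]
with $F$ smooth. Each integral is $O((1+|t|)^{-1/2})$ by stationary phase, and is the Fourier transform of an absolutely continuous measure. Both properties pass to nonempty products. This proves~\eqref{eq:free1} and the last assertion.

\item[Step 2: The size of $O_U-1$.] The unitary $U$ is the second quantization of $\e^{-\ii\theta\mathsf P}\e^{\ii\theta\mathsf P_t}$, where $\mathsf P_t:=\e^{\ii t\mathsf d}\mathsf P\e^{-\ii t\mathsf d}$. Hence
\[
    \|O_U-1\|\le2|\theta|,
    \qquad
    \|O_U-1\|_2^2=2\,|\e^{\ii\theta}-1|^2\,\|[\e^{\ii t\mathsf d},\mathsf P]\|_2^2 .
\]
Put $z:=2\lambda t$. The modulus of the $(x,y)$ entry of $\e^{\ii t\mathsf d}$ converges to $|J_{x-y}(z)|$, with $J_m$ the Bessel function. By Fatou's lemma,
\[
    \liminf_{L\to\infty}\|[\e^{\ii t\mathsf d},\mathsf P]\|_2^2\ge\sum_{m\in\zz}|m|\,J_m(z)^2 .
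\]
By Parseval's identity, the probability vector $(J_m(z)^2)_m$ has second moment $M_2=z^2/2$ and fourth moment $M_4=3z^4/8+z^2/2$. H\"older's inequality bounds the last sum from below by $M_2^{3/2}M_4^{-1/2}$, which is at least $|z|/\sqrt7$ when $|z|\ge1$. Consequently, for all $t$ and $|\theta|\le\pi$,
\begin{equation}
\label{eq:HS}
    \liminf_{L\to\infty}\|O_U-1\|_2^2\ge c\,\theta^2|t|-C .
\end{equation}

\item[Step 3: The range $1/4\le|\theta|\le\pi$.] Expand $X$ and $Y$ in Majorana monomials, and consider one monomial of each. Then $Y^*UX_t=U\,(U^*Y^*U)X_t$ is $U$ times a product of an even number $s\le4\ell$ of fields $\psi(f)$ with real unit vectors~$f$. Up to a phase, it is a unitary $U'$ in the spin group, and $O_{U'}-O_U$ has rank at most $s$. Hence
\[
    \|O_{U'}-1\|_2^2\ge\tfrac12\|O_U-1\|_2^2-4s .
\]
Lemma~\ref{lem:hadamard} and~\eqref{eq:HS} give $|\varphi_{vu}(\theta_d+\theta,t)|\le C\e^{-c\theta^2|t|}$. In this range, that implies~\eqref{eq:free2}.

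\item[Step 4: The range $|\theta|\le1/4$.] We have $1+O_gO_U=(1+O_g)(1+\varrho(O_U-1))$ and $\|\varrho(O_U-1)\|\le2|\theta|\le1/2$. So $1+O_{gU}$ is invertible, and its inverse is within $C|\theta|$ of $(1+O_g)^{-1}$. Write
\[
    \nu_\Lambda(Y^*UX_t)=\nu_\Lambda(U)\,\frac{\tr\left(gU\,(U^*Y^*U)X_t\right)}{\tr(gU)},
\]
and evaluate the quotient by Wick's rule for $gU$. Conjugation by $U$ moves each unit vector appearing in $Y^*$ by at most $2|\theta|$. Every contraction~\eqref{eq:wick} is therefore bounded, and within $C|\theta|$ of its value at $\theta=0$. It follows that
\[
    |\nu_\Lambda(Y^*UX_t)|\le|\nu_\Lambda(U)|\left(|\nu_\Lambda(Y^*X_t)|+C|\theta|\right).
\]
Let $L\to\infty$, and apply Lemma~\ref{lem:hadamard} and~\eqref{eq:HS} to obtain~\eqref{eq:free2}. \qedhere
\end{description}
\end{proof}

\end{document}
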